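\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\sep}{\mathrm{sep}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
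\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\title[Mukai bundles over arbitrary fields]{Mukai bundles on prime Fano varieties over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Fano variety of genus $g\geq 8$ with smooth K3 surface sections, defined over an arbitrary field. Assume that the hyperplane class generates the Galois-invariant part of the class group. For each factorisation $g=rs$ with $r,s\geq 2$, we construct a unique Galois-invariant Mukai sheaf of type $(r,s)$. It is an exceptional vector bundle when $X$ is regular. The curve sections of $X$ need not be Brill--Noether general. For threefolds with hypersurface singularities, we also prove the sharp bound $g\leq 16$, $g\neq 14$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
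\tableofcontents

\section{Introduction}

Mukai's description of prime Fano threefolds \cite{Muk89} starts from a vector bundle of rank $r$ attached to a factorisation $g=rs$ of the genus. In characteristic zero, Bayer--Kuznetsov--Macr\`i constructed these bundles, allowing factorial terminal singularities \cite{BKMa}, \cite{BKMb}. In positive characteristic, Tanaka proved their existence and uniqueness on smooth prime Fano threefolds of genus $g\geq 8$ \cite[Theorem 1.2]{Tan26}, and Kanemitsu--Tanaka then obtained the projective models \cite{KT26}.

These constructions take place over an algebraically closed field, and they depend on the Brill--Noether generality of the linear sections. Over other fields, for instance on the generic fibre of a Mori fibre space, one controls only the Galois-invariant divisor classes. The geometric class group may then have higher rank, and Brill--Noether generality may fail. We show that the theorem on Mukai bundles remains true in this setting. For a field $k$, we write $\Gamma_k$ for its absolute Galois group and set $X^{\sep}:=X\times_k k^{\sep}$.

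\begin{dfn}\label{d prime}
Let $k$ be a field. A {\em prime Fano variety of genus $g$} over $k$ is a geometrically integral, linearly nondegenerate closed subvariety $X\subset\P^{g+n-2}_k$ of dimension $n\geq 3$ and degree $2g-2$ such that
\begin{enumerate}
\item a general two-dimensional linear section of $X^{\sep}$ is a smooth K3 surface, and
\item $\Cl(X^{\sep})^{\Gamma_k}=\Z H$, where $H$ is the hyperplane class.
\end{enumerate}
\end{dfn}

Such a variety is normal, Gorenstein and smooth in codimension two, and $-K_X\sim(n-2)H$. Nothing else is assumed about its singularities. The threefolds in \cite[Theorem 1.2]{Tan26} and the varieties in \cite[Theorem 1.1]{BKMb} are all of this kind.

\begin{dfn}\label{d Mukai}
Let $g=rs$ with $r,s\geq 2$. A {\em Mukai sheaf of type $(r,s)$} on $X$, or on a base change of $X$, is a maximal Cohen--Macaulay sheaf $\cU$ such that
\begin{enumerate}
\item $\rank\cU=r$ and $c_1(\cU)=-H$,
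\item $H^i(\cU(-j))=0$ for all $i$ and all $0\leq j\leq n-3$,
\item $\cU^\vee$ is globally generated, and
\item $h^0(\cU^\vee)=r+s$ and $H^i(\cU^\vee)=0$ for $i>0$.
\end{enumerate}
\end{dfn}

On a smooth threefold, this is a Mukai bundle in the sense of \cite[Definition 6.1]{Tan26}. A sheaf on $X^{\sep}$ is called {\em invariant} if it is isomorphic to each of its $\Gamma_k$-conjugates. Our main theorem is as follows.

\begin{thm}\label{intro main}
Let $X$ be a prime Fano variety of genus $g\geq 8$ over an arbitrary field $k$, and let $g=rs$ with $r,s\geq 2$. Then the following hold.
\begin{enumerate}
\item Up to isomorphism, there is exactly one invariant Mukai sheaf $\cU$ of type $(r,s)$ on $X^{\sep}$. It satisfies $H^i(\cU(j))=0$ for $0<i<n$ and $j\in\Z$.
\item Either $\cU$ is $\mu_H$-stable and simple, or $r$ and $s$ are even and $\cU$ is the direct sum of two conjugate $\mu_H$-stable sheaves.
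\item If $\cU$ is locally free, then it is $\mu_H$-stable and exceptional. This is the case whenever $X$ is regular.
\item If $\cU$ is $\mu_H$-stable, then the obstruction to descending it to $X$ is an element of $\Br(k)$ killed by $\gcd(r,s)$. In particular, $\cU$ is defined over $k$ if $r$ and $s$ are coprime.
\end{enumerate}
\end{thm}

For threefolds with hypersurface singularities, the same method determines the possible genera and decides when $\cU$ is locally free.

\begin{thm}\label{intro 3fold}
Let $X$ be a prime Fano threefold of genus $g$ over an arbitrary field $k$, such that $X_{\ol k}$ has only hypersurface singularities.
\begin{enumerate}
\item We have $g\leq 16$ and $g\neq 14$.
\item The sheaf $\cU$ of Theorem \ref{intro main} is locally free if and only if it is $\mu_H$-stable. In particular, it is an exceptional vector bundle if $r$ or $s$ is odd.
\end{enumerate}
\end{thm}

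Theorem \ref{intro main} cannot be obtained from the algebraically closed case by descent. For instance, it applies to smooth threefolds of genus $15$ and $16$, and to nodal threefolds of genus $8$ with no Brill--Noether general curve section. The examples in Subsection \ref{ss examples} show that the genus bound is sharp, that the second alternative in Theorem \ref{intro main}(2) occurs, and that the Brauer class can be nonzero. We do not treat varieties whose general surface section is singular, nor Mukai sheaves in genus $4$ and $6$.

\begin{rem}
In characteristic zero, Kuznetsov studied twisted Mukai bundles on smooth Fano threefolds over general bases. He also constructed Mukai bundles on certain smooth threefolds of higher geometric Picard rank \cite[Propositions 7.7 and 7.12]{Kuz22}. The question of going beyond the Brill--Noether general case is raised in \cite[Section 1.4]{BKMa}. For terminal threefolds in characteristic zero, the genus bound can be deduced from Namikawa's smoothing theorem and classification results; see \cite{Pro13}. Our proofs use no classification and no deformation of $X$.
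\end{rem}

\subsection{Proof of Theorem \ref{intro main}}

Mukai's original plan was to construct the bundle $E=\cU^\vee|_S$ on a K3 section $S$ and to extend it to $X$. The difficulty, explained in \cite[Section 1.5]{BKMa}, is that the obstruction groups $H^2(S,\cEnd(E)(-j))$ are nonzero for $j>0$.

We extend the graded module $\bigoplus_jH^0(S,E(j))$ instead, by a graded form of the lifting theorem of Auslander--Ding--Solberg \cite{ADS93}. The obstructions then lie in the smaller groups
\begin{equation}\label{e intro}
\Ext^1_S(K,E(-j))\quad (j>0),\qquad K:=\Ker(H^0(E)\otimes\cO_S\to E).
\end{equation}
We prove that these vanish. After enlarging the field, we may assume $\Pic S=\Z H$. A nonsplit extension of $K$ by $E(-j)$ would then have a stable subquotient with too many endomorphisms. The use of a generic section and of division rings of endomorphisms comes from \cite{Tan26}. The analysis of nonsplit extensions follows vanishing arguments in \cite{BKMb} and \cite[Section 3.1]{KT26}.

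\subsection{Proof of Theorem \ref{intro 3fold}}

If $g=14$ or $g\geq 17$, the groups (\ref{e intro}) also vanish for some non-rigid bundles of rank two. Such a bundle extends to a sheaf $\cE$ on $X$, and we find that $\cExt^1(\cE,\cE)$ has greater length than $\cExt^2(\cE,\cE)$. On a threefold with hypersurface singularities these lengths are equal, by an argument of Dao \cite{Dao12}. The same equality shows that a stable Mukai sheaf is locally free.

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item For a sheaf $F$ on a closed subscheme of projective space, we set $\Gamma_*(F):=\bigoplus_{j\in\Z}H^0(F(j))$.
\item A maximal Cohen--Macaulay sheaf $F$ on a projective variety $Y$ is {\em ACM} if $H^i(F(j))=0$ for $0<i<\dim Y$ and all $j$.
\item A sheaf is {\em simple} if its endomorphisms are scalars. A simple sheaf $F$ is {\em exceptional} if $\Ext^i(F,F)=0$ for $i>0$.
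\item A field $\kappa$ is {\em PAC} if every geometrically integral $\kappa$-variety has a rational point. The rational points are then dense. Every field has a regular extension which is PAC \cite[Proposition 13.4.6]{FJ08}. For a regular extension $\kappa/k$, the map $\Gamma_\kappa\to\Gamma_k$ is surjective.
\item Two coherent sheaves on a projective scheme which become isomorphic after a field extension are isomorphic. We use this without comment.
\end{enumerate}

\subsection{Linear sections}

Let $X$ be as in Definition \ref{d prime}. A general curve section of $X$ is a canonical curve, so it is projectively normal by Noether's theorem. Induction along a general flag of linear sections shows that $R:=\Gamma_*(\cO_X)$ is generated in degree one, and that its quotient by a regular sequence of linear forms is the canonical ring of the curve. Hence $R$ is Gorenstein and $\omega_X\simeq\cO_X(2-n)$.

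Consider a linear section of $X$ whose span contains the span of a smooth curve section $C$. It is connected, Cohen--Macaulay and smooth along $C$. Its singular locus therefore has codimension at least two, and it is geometrically normal and geometrically integral.

\begin{lem}\label{l ACM}
Let $S\subset X$ be a surface section and let $F$ be a maximal Cohen--Macaulay sheaf on $X$. If $F|_S$ is ACM, then so is $F$, and $\Gamma_*(F|_S)$ is the reduction of $\Gamma_*(F)$ modulo the linear equations of $S$.
\end{lem}

\begin{proof}
By induction, we may assume that $F$ restricts to an ACM sheaf on a hyperplane section. Then $H^i(F(j-1))\to H^i(F(j))$ is surjective for $i=1$ and injective for $2\leq i<n$. These groups vanish for $j\ll0$ and for $j\gg0$, so they vanish for all $j$. The last assertion follows from the case $i=1$.
\end{proof}

\subsection{Changing the base field}

The next proposition is a variant of \cite[Proposition 3.5]{Tan26}.

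\begin{prop}\label{p generic}
Let $X$ be a prime Fano variety over $k$.
\begin{enumerate}
\item $X_{k'}$ is a prime Fano variety for every regular extension $k'/k$.
\item There are a regular extension $\kappa/k$ with $\kappa$ PAC and a smooth K3 section $S\subset X_\kappa$ such that $\Pic(S_{\ol\kappa})^{\Gamma_\kappa}=\Z H$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a general curve section $C\subset X^{\sep}$. The blowup of $X^{\sep}$ along $C$ is flat over $\P^{n-2}$, and its fibres are the surface sections containing $C$. All of them are geometrically integral. The generic fibre $T$ is a smooth K3 surface over $k^{\sep}(u)$, where $u=(u_1,\dots,u_{n-2})$.

Let $L\supset k^{\sep}$ be a separably closed field. Over $L$, the class group of the blowup is $\Cl(X_L)\oplus\Z D$, where $D$ is the exceptional divisor. The vertical divisors generate $\Z(H-D)$. Therefore
\begin{equation}\label{e Cl}
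\Cl(X_L)\simeq\Pic(T_{L(u)})\simeq\Pic(\ol T)^{\Gamma_{L(u)}},
\end{equation}
where $\ol T$ is the geometric generic fibre. The second isomorphism holds because the Picard scheme of a K3 surface is \'etale and the points of $C$ give rational points of $T$. Since $\Gamma_{L(u)}\to\Gamma_{k^{\sep}(u)}$ is surjective, $\Cl(X_L)$ does not depend on $L$. This proves (1).

For (2), we may assume by (1) that $k$ is infinite, and choose $C$ over $k$. Then $T$ is defined over $k(u)$, and (\ref{e Cl}) gives $\Pic(\ol T)^{\Gamma_{k(u)}}=\Z H$. Take a regular PAC extension $\kappa/k(u)$ and set $S:=T_\kappa$.
\end{proof}

\begin{lem}\label{l descent}
Let $Y$ be a projective scheme over a field $\kappa$.
\begin{enumerate}
\item A coherent sheaf $F$ on $Y_{\ol\kappa}$ with $\Ext^1(F,F)=0$ is defined over $\kappa^{\sep}$.
\item If $\kappa$ is PAC, then every invariant coherent sheaf $F$ on $Y^{\sep}$ is defined over $\kappa$.
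\end{enumerate}
\end{lem}

\begin{proof}
Take $j\gg0$ and set $N:=h^0(F(j))$. The surjections $\cO(-j)^{\oplus N}\to F$ given by bases of $H^0(F(j))$ form a $\mathrm{GL}_N$-orbit in a Quot scheme defined over $\kappa$. In (1), this orbit is a smooth open subscheme, so it contains a $\kappa^{\sep}$-point. In (2), it descends to a geometrically integral $\kappa$-variety, which has a $\kappa$-point.
\end{proof}

\section{Stable bundles on K3 surfaces}\label{s K3}

\begin{nota}\label{n K3}
In this section, $\kappa$ is a PAC field and $S\subset\P^g_\kappa$ is a smooth K3 surface of degree $2g-2$. We set $\ol S:=S_{\ol\kappa}$ and assume $\Pic(\ol S)^{\Gamma_\kappa}=\Z H$. Thus $\Pic S=\Z H$, and $H$ is primitive in $\Pic\ol S$. Stability means $\mu_H$-stability. For a sheaf on $S$, it is tested on subsheaves defined over $\kappa$.

The Mukai vector of a sheaf $F$ is $v(F):=(\rank F,c_1(F),\chi(F)-\rank F)$. If $v(F)=(a,dH,b)$ and $v(F')=(a',d'H,b')$, then
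\[
\chi(F,F')=ab'+a'b-2(g-1)dd'.
\]
If this number is positive, then Serre duality gives a nonzero homomorphism $F\to F'$ or $F'\to F$. For $a>0$, we set
\[
\mu(F):=\frac da,\qquad \eps(F):=\frac12\chi(F,F)=ab-(g-1)d^2,\qquad e(F):=\frac{\eps(F)}{a}.
\]
For vector bundles, $\eps$ and $e$ are unchanged by twisting and by dualising. We have
\begin{equation}\label{e b}
b=e(F)+(g-1)a\,\mu(F)^2.
\end{equation}
\end{nota}

\subsection{Endomorphism rings}

The following lemma replaces Brill--Noether generality. Its first part is essentially \cite[Lemma 3.1]{KT26}.

\begin{lem}\label{l End}
Let $F$ be a stable vector bundle on $S$ with $v(F)=(a,dH,b)$, and set $\delta:=\dim_\kappa\End(F)$.
\begin{enumerate}
\item The integer $\delta$ divides $a$, $b$ and $2\eps(F)$, and $\eps(F)\leq\delta$. In particular, $e(F)\leq1$.
\item Assume $d=\pm1$, $ab>g$ and $g\leq 20$. Then $g\in\{3,7,11,13,15,16,19\}$. If $g=19$, then $a\in\{2,10\}$.
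\end{enumerate}
\end{lem}

\begin{proof}
The ring $\End(F)$ is a division algebra. It acts on the fibre of $F$ at a rational point, on each $H^i(F)$, and on each $\Ext^i(F,F)$. This gives the divisibility assertions. Serre duality gives $\chi(F,F)\leq2\delta$. Thus (1) holds.

In (2), the number $\eps:=ab-g+1$ is at least $2$ and equals $\delta$ or $\delta/2$. Write $ab=\delta^2c$ with $c\in\Z_{>0}$, so that $g=\delta^2c+1-\eps$. Since $g\leq20$, we have $\delta\leq4$. The pairs $(\delta,\eps)=(2,2),(3,3),(4,4),(4,2)$ give $g=4c-1$, $9c-2$, $16c-3$, $16c-1$, respectively. The assertion follows.
\end{proof}

\begin{lem}[{cf.\ \cite[Lemma 2.5]{Tan26}}]\label{l sub trivial}
Let $Y$ be a normal projective variety, and let $F\subset\cO_Y^{\oplus N}$ be a nonzero reflexive sheaf with $H^0(F)=0$. Then $-c_1(F)$ is the class of a nonzero effective divisor. In particular, if $Y=S$ and $c_1(F)=-H$, then $F$ is stable.
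\end{lem}

\begin{proof}
Some coordinate projection gives an injection $F\to\cO_Y^{\oplus\rank F}$. If its determinant vanished on no divisor, it would be an isomorphism, contradicting $H^0(F)=0$. The last assertion follows by applying this to the reflexive subsheaves of $F$.
\end{proof}

\subsection{A vanishing criterion}

\begin{prop}\label{p criterion}
Let $F'$ and $F''$ be stable vector bundles on $S$, of ranks $a',a''$ and slopes $\mu'<\mu''$. Set
\[
\theta:=\frac{(g-1)(\mu''-\mu')}{a'+a''},\qquad c:=e(F')+e(F'').
\]
Suppose that $0\to F'\to F\to F''\to0$ is a nonsplit extension, and write $v(F)=(a,dH,b)$. Then there are stable vector bundles $G_1,\dots,G_\ell$ with $v(G_i)=(a_i,d_iH,b_i)$ such that
\begin{enumerate}
\item $\mu'<\mu(G_i)<\mu''$ for every $i$,
\item $\sum a_i=a$, $\sum d_i=d$, $\sum b_i\geq b$, and
\item $\ell\geq c+\ell\theta$.
\end{enumerate}
In particular, $\Ext^1(F'',F')=0$ if $\theta\geq1$ and $\theta+c>1$.
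\end{prop}

\begin{proof}
Refine the Harder--Narasimhan filtration of $F$ to a filtration with stable torsion-free quotients. Let the $G_i$ be the double duals of these quotients. Then (2) holds. A stable reflexive subsheaf of $F$ of slope at least $\mu''$ would map isomorphically onto $F''$ and split the extension. Hence $\mu(G_i)<\mu''$. The same argument for $F^\vee$ gives $\mu(G_i)>\mu'$. Thus (1) holds.

Set $\mu_i:=\mu(G_i)$. By (2),
\[
\sum a_i\mu_i^2=a'\mu'^2+a''\mu''^2-\sum a_i(\mu_i-\mu')(\mu''-\mu_i).
\]
Combining this with (\ref{e b}) and $\sum b_i\geq b$, we obtain
\[
\sum e(G_i)\geq c+(g-1)\sum a_i(\mu_i-\mu')(\mu''-\mu_i).
\]
By (1) and integrality, $a_i(\mu_i-\mu')\geq1/a'$ and $a_i(\mu''-\mu_i)\geq1/a''$. Therefore
\[
a_i(\mu_i-\mu')(\mu''-\mu_i)\geq\max\left\{\frac{\mu''-\mu_i}{a'},\frac{\mu_i-\mu'}{a''}\right\}\geq\frac{\mu''-\mu'}{a'+a''}.
\]
Since $e(G_i)\leq1$ by Lemma \ref{l End}, we get (3).
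\end{proof}

\subsection{Existence of stable bundles}

We use the following fact: if $r>0$ and $rs\leq g$, then $\ol S$ carries a semistable torsion-free sheaf with Mukai vector $(r,H,s)$. In characteristic zero, this is due to Mukai, Kuleshov and Yoshioka; see \cite[Chapter 10, Theorem 2.7]{Huy16}. In positive characteristic, it follows by lifting $(\ol S,H)$ to characteristic zero \cite{Del81} and specialising with Langton's theorem \cite{Lan75}.

\begin{prop}\label{p exist K3}
Let $g=rs$ with $r,s\geq 2$. Up to isomorphism, there is a unique stable vector bundle $E$ on $S$ with $v(E)=(r,H,s)$. Moreover, one of the following holds.
\begin{enumerate}
\item $E_{\ol\kappa}$ is stable.
\item $E_{\ol\kappa}=E_1\oplus E_2$ for non-isomorphic conjugate stable bundles with $\chi(E_1,E_2)=-1$, and $r$ and $s$ are even.
\end{enumerate}
\end{prop}

\begin{proof}
Take a semistable sheaf on $\ol S$ with Mukai vector $(r,H,s)$. Let $G$ be the direct sum of the double duals of its Jordan--H\"older factors. Then $v(G)=(r,H,s')$ with $s'\geq s$, so $\chi(G,G)>0$. A factor of rank $a$ has degree $a(2g-2)/r$. As $r$ and $g-1$ are coprime, $r$ divides $2a$. Hence $G$ is stable, or it is a sum of two stable bundles of rank $r/2$. In the second case the summands are not isomorphic, because $H$ is primitive.

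Choose a stable summand $E_1$ with $\chi(E_1,G)>0$. If there is a second summand $E_2$, then $\chi(E_1,E_2)\leq0$. In either case the even integer $\chi(E_1,E_1)$ is positive, so $\Ext^1(E_1,E_1)=0$. By Lemma \ref{l descent}(1), $E_1$ is defined over $\kappa^{\sep}$.

The vector $v(G)$ is Galois invariant. Hence every conjugate $E_1'$ of $E_1$ satisfies $\chi(E_1',G)>0$, and is therefore isomorphic to a summand of $G$. If there are two summands, then $c_1(E_1)\notin\Z H$, so $E_2$ is a conjugate of $E_1$. In both cases $G$ is invariant, and it descends to a bundle $E$ on $S$ by Lemma \ref{l descent}(2).

The bundle $E$ is semistable with $c_1(E)=H$, so it is stable. Lemma \ref{l End} gives $r(s'-s)+1=\eps(E)\leq r$, so $s'=s$. If there are two summands, the same lemma shows that $r$ and $s$ are even, and $2=\chi(G,G)=4+2\chi(E_1,E_2)$. Finally, two stable bundles with Mukai vector $(r,H,s)$ have Euler pairing $2$, so they are isomorphic.
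\end{proof}

\subsection{Vanishing of the obstruction groups}

Case (A) below is used for Theorem \ref{intro main}, and case (B) for the genus bound.

\begin{nota}\label{n AB}
Let $E$ be a stable vector bundle on $S$ with $v(E)=(r,H,s)$. Set $\rho:=g-rs$ and $m:=r+s$, so that $\eps(E)=1-\rho$. Assume one of the following.
\begin{enumerate}
\item[(A)] $\rho=0$, $2\leq r\leq s$, and $g\geq8$.
\item[(B)] $r=2$, and one of the following holds:
\begin{itemize}
\item $\rho=1$ and $g\geq17$;
\item $\rho=2$, $g\geq14$ and $g\neq16$;
\item $\rho=3$, $g\geq19$ and $g\equiv3\pmod4$.
\end{itemize}
\end{enumerate}
If $r=2$, then $s\geq\rho+4$ in both cases. Set $K:=\Ker(H^0(E)\otimes\cO_S\to E)$.
\end{nota}

\begin{prop}\label{p gg}
In Notation \ref{n AB}, the bundle $E$ is globally generated and $h^0(E)=m$. The bundle $K$ is stable with $v(K)=(s,-H,r)$. Both $E$ and $K$ are ACM.
\end{prop}

\begin{proof}
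Suppose $H^1(E)\neq0$. Then there is a nonsplit extension of $E$ by $\cO_S$. In Proposition \ref{p criterion}, all $d_i$ are positive and their sum is $1$, so $\ell=1$. Lemma \ref{l End} gives
\[
r+1\geq\eps(G_1)\geq(r+1)(s+1)-g+1=m+2-\rho,
\]
which is false. Hence $H^1(E)=0$. Stability gives $H^2(E)=0$, so $h^0(E)=m$.

Let $I\subset E$ be the subsheaf generated by the global sections. If $c_1(I)=0$, then $I$ is trivial, contradicting $h^0(I)=m>r$. Thus $c_1(I)$ is a positive multiple of $H$. By stability, $E/I$ has finite length, say $q$. Then $v(K)=(s,-H,r+q)$, and $K$ is stable by Lemma \ref{l sub trivial}. Lemma \ref{l End} gives
\[
sq+1-\rho=\eps(K)\leq\min\{s,r+q\}.
\]
The bound by $s$ forces $q=0$ in case (A), and the bound by $r+q$ forces $q=0$ in case (B).

We have $H^1(K)=0$ by construction. By Serre duality, it remains to show $\Ext^1(G,\cO_S(-j))=0$ for $j\geq1$ and $G\in\{E,E^\vee,K,K^\vee\}$. Let $a$ be the rank of $G$, and let $b:=m-a$. In Proposition \ref{p criterion}, we have
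\[
\theta\geq\frac{(ab-1+\rho)(a-1)}{a(a+1)},\qquad c=1+\frac{1-\rho}{a}.
\]
The inequality $(ab-1)(a-1)\geq a(a+1)$ holds whenever $a,b\geq2$ and $ab\geq8$. Hence $\theta\geq1$ and $c>0$ in case (A), while $\theta>1$ and $c\geq0$ in case (B).
\end{proof}

\begin{thm}\label{t vanishing}
In Notation \ref{n AB}, we have $\Ext^1(K,E(-j))=0$ for every $j\geq1$. In case (A), we also have $\Ext^1(E,E(j))=0$ for every $j\neq0$.
\end{thm}

\begin{proof}
In case (A), the pair $(E(-j),E)$ with $j\geq 1$ has $\theta\geq(g-1)/(2r)\geq1$ and $c>0$. Proposition \ref{p criterion} and Serre duality give the second assertion.

For the first, we apply Proposition \ref{p criterion} to $F':=E(-j)$ and $F'':=K$. Here
\[
\theta=\frac{g-1}{m}\left(j-\frac1r-\frac1s\right),\qquad c=(1-\rho)\left(\frac1r+\frac1s\right).
\]

\setcounter{step}{0}
\begin{step}\label{s1}
The assertion holds for $j\geq2$.
\end{step}

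\begin{proof}[Proof of Step \ref{s1}]
In case (A), we have $\theta>1$ and $c>0$. In case (B) with $\rho\leq2$, we have $s\geq6$, so $\theta\geq2$ and $c\geq-2/3$. If $\rho=3$, then $s\geq8$, so $\theta\geq99/40$ and $c\geq-5/4$. In every case, $\theta\geq1$ and $\theta+c>1$.
\end{proof}

Now let $j=1$, and suppose that a nonsplit extension $F$ exists. Then
\[
v(F)=(m,\,-rH,\,m+(r-2)(g-1)).
\]
Write the Mukai vectors of the bundles $G_1,\dots,G_\ell$ as $(a_i,-d_iH,b_i)$. Then
\[
\frac1s<\frac{d_i}{a_i}<\frac{r-1}{r},\qquad\sum d_i=r,\qquad\text{and so}\quad \ell\leq r.
\]

\begin{step}\label{s2}
The case $r\geq4$ does not occur.
\end{step}

\begin{proof}[Proof of Step \ref{s2}]
We have $g\geq2m$, so $\theta=(g-1)(g-m)/(gm)\geq1-1/g$. Also $c=m/g$. Proposition \ref{p criterion}(3) gives $\ell\geq m$, contradicting $\ell\leq r$.
\end{proof}

\begin{step}\label{s3}
The case $r=3$ does not occur.
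\end{step}

\begin{proof}[Proof of Step \ref{s3}]
We have $a_i/d_i\geq2$. For $d_i\leq2$, this follows from $d_i/a_i<2/3$. For $d_i=3$, it follows from $a_i=m\geq6$. List each number $a_i/d_i$ exactly $d_i$ times. We get three numbers, each at least $2$, with sum $s+3$. By convexity, the sum of their reciprocals satisfies $\sum d_i^2/a_i\leq1+1/(s-1)$. Since $g-1=3s-1$ and $\sum b_i\geq m+g-1$, equation (\ref{e b}) gives
\[
\sum e(G_i)\geq s+3-\frac{3s-1}{s-1}=s-\frac2{s-1}.
\]
The left-hand side is at most $3$. Hence $s=3$, $g=9$, and $\sum e(G_i)\geq2$. Now $a_i=2d_i$ for all $i$. If $d_i=1$, then $b_i\leq4$ by Lemma \ref{l End}(2), so $e(G_i)\leq0$. At most one index has $d_i>1$. Thus $\sum e(G_i)\leq1$, a contradiction.
\end{proof}

\begin{step}\label{s4}
The case $r=2$ does not occur.
\end{step}

\begin{proof}[Proof of Step \ref{s4}]
If $\ell=1$, then Lemma \ref{l End} gives $m^2-4(g-1)\leq m$. This means $(s-2)(s-3)\leq4\rho$, contradicting $s\geq\rho+4$.

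Hence $\ell=2$, $d_1=d_2=1$ and $3\leq a_i\leq s-1$. In particular, $a_1a_2\geq3(s-1)>g$. If $a_ib_i\leq g$ for both $i$, then $m\leq b_1+b_2\leq gm/(a_1a_2)<m$. Therefore $a_ib_i>g$ for some $i$. On the other hand, (\ref{e b}) and $e(G_i)\leq1$ give
\[
m\leq b_1+b_2\leq2+\frac{(g-1)m}{3(s-1)},
\]
that is, $s^2-(6+\rho)s+2-2\rho\leq0$. For $\rho=0,1,2,3$, this gives $s\leq5,7,8,9$, respectively. By Notation \ref{n AB}, we obtain $g\in\{8,10,14,18,19\}$, with $3\leq a_i\leq7$ if $g=19$. This contradicts Lemma \ref{l End}(2).
\end{proof}

Steps \ref{s2}--\ref{s4} exclude every value of $r$, so the assertion also holds for $j=1$.
\end{proof}

\section{Extension from a surface section}

In this section, $X$ satisfies Definition \ref{d prime} except possibly for condition (2), and $S\subset X$ is a smooth K3 section. Set $R:=\Gamma_*(\cO_X)$ and $\ol R:=\Gamma_*(\cO_S)$. Modules over these rings are graded and finitely generated.

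\subsection{Lifting graded modules}

Let $t$ be a linear form which is a nonzerodivisor on $R$ and on two modules $M$ and $M'$. Then there is a long exact sequence
\begin{equation}\label{e LES}
\cdots\to\Ext^i_R(M,M')_{j-1}\xrightarrow{t}\Ext^i_R(M,M')_j\to\Ext^i_{R/t}(M/t,M'/t)_j\to\cdots.
\end{equation}
In particular, if $\Ext^i_{R/t}(M/t,M'/t)$ vanishes in negative degrees, or in all degrees, then so does $\Ext^i_R(M,M')$.

For ACM bundles $F$ and $G$ on $S$, sheafification and $\Gamma_*$ give mutually inverse bijections
\begin{equation}\label{e Ext1}
\Ext^1_{\ol R}(\Gamma_*(F),\Gamma_*(G))_j\simeq\Ext^1_S(F,G(j)).
\end{equation}

The next lemma is a graded version of the lifting theorem of \cite{ADS93}.

\begin{lem}\label{l lift}
Let $\ol M$ be a maximal Cohen--Macaulay $\ol R$-module with $\Ext^2_{\ol R}(\ol M,\ol M)_j=0$ for $j<0$. Then $\ol M\simeq M\otimes_R\ol R$ for some maximal Cohen--Macaulay $R$-module $M$.
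\end{lem}

\begin{proof}
By (\ref{e LES}), the hypothesis passes to a lift along one linear form. So we may assume $\ol R=R/t$. Take a graded free resolution $(\ol P,\ol\partial)$ of $\ol M$ with terms of finite rank. Lift it to a sequence of graded free $R$-modules $P$ with degree-preserving maps $\partial$.

Suppose that $\partial^2=t^j\varphi$ for some $j\geq1$, as is the case for $j=1$. Since $t$ is a nonzerodivisor, $\varphi$ commutes with $\partial$. Its reduction $\ol\varphi$ defines a class in $\Ext^2_{\ol R}(\ol M,\ol M)_{-j}=0$. Thus $\ol\varphi=\ol\partial\,\ol h+\ol h\,\ol\partial$ for some map $\ol h$ of internal degree $-j$. Choose a lift $h$ of $\ol h$ and replace $\partial$ by $\partial-t^jh$. Then $\partial^2$ is divisible by $t^{j+1}$.

Repeat this procedure. For degree reasons, each component of $\partial$ changes only finitely many times. We obtain a complex $(P,\partial)$ with reduction $\ol P$. The homology sequence of $0\to P(-1)\xrightarrow{t}P\to\ol P\to0$ shows that $t$ is a nonzerodivisor on $M:=H_0(P)$ and that $M/t\simeq\ol M$.
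\end{proof}

\begin{prop}\label{p extension}
Let $E$ be a globally generated ACM bundle on $S$ with $H^0(E(-1))=0$. Assume that $K:=\Ker(H^0(E)\otimes\cO_S\to E)$ is ACM and that $\Ext^1(K,E(-j))=0$ for all $j\geq1$. Then there is a globally generated ACM sheaf $\cE$ on $X$ with $\cE|_S\simeq E$ and $H^0(\cE)\simeq H^0(E)$.
\end{prop}

\begin{proof}
Set $\ol M:=\Gamma_*(E)$. The sequence $0\to\Gamma_*(K)\to H^0(E)\otimes\ol R\to\ol M\to0$ is exact. By (\ref{e Ext1}),
\begin{equation}\label{e Ext2}
\Ext^2_{\ol R}(\ol M,\ol M)_j\simeq\Ext^1_S(K,E(j)).
\end{equation}
Lemma \ref{l lift} gives a lift $M$, which is generated by $M_0\simeq H^0(E)$. Let $\cE$ be the associated sheaf.
\end{proof}

\subsection{Hypersurface singularities}

The following lemma goes back to Dao's use of Hochster's pairing \cite{Dao12}. We include a proof of the form that we need.

\begin{lem}\label{l theta}
Let $A$ be the local ring of a threefold over an algebraically closed field at an isolated hypersurface singularity. Let $M$ be a maximal Cohen--Macaulay $A$-module whose determinant is trivial in $\Cl(A)$. Then
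\[
\length\Ext^1_A(M,M)=\length\Ext^2_A(M,M),
\]
and this number is zero only if $M$ is free.
\end{lem}

\begin{proof}
For finitely generated modules $P$ and $Q$, set
\[
\vartheta(P,Q):=\length\Tor^A_{2i}(P,Q)-\length\Tor^A_{2i+1}(P,Q)\qquad(i\gg0).
\]
This pairing is additive on exact sequences and vanishes if one argument is free. If $P\otimes Q$ has finite length, it equals Serre's intersection multiplicity over the ambient four-dimensional regular ring \cite{Hoc81}. The module $M$ has a two-periodic complete resolution, whose dual is a complete resolution of $M^\vee$ \cite{Eis80}. Hence the difference of the two lengths in the statement is $\pm\vartheta(M^\vee,M)$.

Let $a:=\rank M$. The quotient of $M$ by $a-1$ general sections is torsion-free of rank one with trivial determinant. It is therefore isomorphic to an ideal $I$ with $\dim A/I\leq1$. In the same way, $M^\vee$ gives an ideal $I'$. We may choose the sections of $M^\vee$ to be independent at the generic points of the one-dimensional components of $V(I)$. Then $A/(I+I')$ has finite length, and Serre's vanishing theorem gives $\vartheta(M^\vee,M)=\vartheta(A/I',A/I)=0$.

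By periodicity, $\Ext^2_A(M,M)$ is the quotient of $\End_A(M)$ by the maps which factor through a free module. If it vanishes, then $M$ is a summand of a free module.
\end{proof}

\section{Mukai sheaves on prime Fano varieties}

Let $X$, $r$ and $s$ be as in Theorem \ref{intro main}. For a Mukai sheaf $\cU$ of type $(r,s)$, set
\[
\cU^\perp:=\Ker(H^0(\cU^\vee)\otimes\cO\to\cU^\vee).
\]
As in \cite[Lemma 6.2]{Tan26}, the defining sequence, its dual and Serre duality show that $\cU^\perp$ is a Mukai sheaf of type $(s,r)$ and that $(\cU^\perp)^\perp\simeq\cU$. This operation is functorial and preserves local freeness. It also preserves exceptional bundles, since $\cU^\perp$ is the mutation of $\cU^\vee$ through $\cO$. We therefore assume $r\leq s$, and check the ACM property for both $\cU$ and $\cU^\perp$.

Fix $S\subset X_\kappa$ as in Proposition \ref{p generic}, and let $E$ be the bundle of Proposition \ref{p exist K3}. We are in case (A) of Notation \ref{n AB}.

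\subsection{Existence and uniqueness}

\begin{prop}\label{p over kappa}
Up to isomorphism, there is exactly one Mukai sheaf $\cU$ of type $(r,s)$ on $X_\kappa$. Both $\cU$ and $\cU^\perp$ are ACM. Moreover, $\cU|_S\simeq E^\vee$, and the restriction map $\End(\cU)\to\End(E^\vee)$ is an isomorphism.
\end{prop}

\begin{proof}
By Proposition \ref{p gg}, Theorem \ref{t vanishing} and Proposition \ref{p extension}, the bundle $E$ extends to a globally generated ACM sheaf $\cE$ with $h^0(\cE)=r+s$. Its dual $\cU$ is ACM, because $R$ is Gorenstein. We have $c_1(\cU)=-H$, because $\Cl(X_\kappa)=\Z H$. By Lemma \ref{l ACM}, $H^0(\cU(j))=0$ for $j\leq0$ and $H^0(\cE(j))=0$ for $j<0$. Serre duality now gives the vanishing of the top cohomology groups in Definition \ref{d Mukai}. Thus $\cU$ is a Mukai sheaf. Since $\cU^\perp|_S\simeq K$, Lemma \ref{l ACM} shows that $\cU^\perp$ is ACM.

Let $\cU'$ be any Mukai sheaf of type $(r,s)$ on $X_\kappa$. Its restriction to $S$ is locally free. By Serre duality, $\cU'(2-n)$ has cohomology only in degree $n$, of dimension $r+s$. The Koszul resolution of $\cO_S$ then gives $H^0(\cU'|_S)=0$ and $\chi(\cU'|_S)=r+s$. Hence $\cU'|_S$ is stable by Lemma \ref{l sub trivial}, and it is isomorphic to $E^\vee$ by Proposition \ref{p exist K3}.

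By Lemma \ref{l ACM}, the modules $M:=\Gamma_*(\cU^\vee)$ and $M':=\Gamma_*(\cU'^\vee)$ are both lifts of $\ol M:=\Gamma_*(E)$. The modules $\Hom_{\ol R}(\ol M,\ol M)$ and $\Ext^1_{\ol R}(\ol M,\ol M)$ vanish in negative degrees, by stability, (\ref{e Ext1}) and Theorem \ref{t vanishing}. Repeated use of (\ref{e LES}) shows that $\Hom_R(M,M')_0\to\End(E)$ is bijective. The lift of the identity is surjective by Nakayama's lemma. It is an isomorphism, because $M$ and $M'$ have the same Hilbert function. Taking $\cU'=\cU$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro main}(1)]
Two invariant Mukai sheaves on $X^{\sep}$ give invariant Mukai sheaves on $X_{\kappa^{\sep}}$. These descend to $X_\kappa$ by Lemma \ref{l descent}, so they are isomorphic by Proposition \ref{p over kappa}. This proves uniqueness, over every base field.

For existence, spread out the sheaf of Proposition \ref{p over kappa}. Since $\kappa/k$ is regular, we obtain a family $(\cU_b)_{b\in B}$ of Mukai sheaves over a smooth geometrically integral $k$-variety $B$. By Proposition \ref{p generic}(1), uniqueness applies over the function field of $B\times B$. Thus the two pullbacks of the family are isomorphic over a dense open subset of $B\times B$. After shrinking $B$, all the sheaves $\cU_b$ with $b\in B(k^{\sep})$ are isomorphic. The set $B(k^{\sep})$ is nonempty and Galois stable, so any of these sheaves is invariant.

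By uniqueness, this sheaf agrees over $\kappa^{\sep}$ with the sheaf of Proposition \ref{p over kappa}. Hence $\cU$ and $\cU^\perp$ are ACM.
\end{proof}

\subsection{Stability, exceptionality and descent}

\begin{proof}[Proof of Theorem \ref{intro main}(2)--(4)]
Let us show (2). Let $F\subset\cU$ be the sum of all stable reflexive subsheaves of maximal slope. It is a direct sum of such subsheaves, and it is invariant because $\cU$ is. Thus $c_1(F)\in\Z H$. By Lemma \ref{l sub trivial}, $c_1(F)=-dH$ with $d\geq1$. The slope of $F$ is at least that of $\cU$, so $d=1$ and $\rank F=r$. Hence $F=\cU$. The same argument applies to $\cU^\perp$.

By Propositions \ref{p exist K3} and \ref{p over kappa}, $\End(\cU)$ is $k^{\sep}$ or $k^{\sep}\times k^{\sep}$, and $r$ and $s$ are even in the second case. In that case the two summands are conjugate, since their first Chern classes do not lie in $\Z H$.

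Let us show (3). A maximal Cohen--Macaulay sheaf on a regular scheme is locally free. So assume that $\cU$ is locally free, and suppose that $\cU=\cU_1\oplus\cU_2$ as in (2). Choose a threefold linear section $Z\subset X_\kappa$ containing $S$. Since $\omega_Z\simeq\cO_Z(-S)$, Serre duality over $\ol\kappa$ gives
\[
\chi_S(\cU_1,\cU_2)=\chi_Z(\cU_1,\cU_2)+\chi_Z(\cU_2,\cU_1).
\]
The two terms on the right are equal, because a Galois element exchanges the summands. The left-hand side is $-1$ by Proposition \ref{p exist K3}, a contradiction.

Hence $\cU$ is stable and $E$ is simple. From $\chi(E,E)=2$, we get $\Ext^1(E,E)=0$. Together with Theorem \ref{t vanishing}, this shows that $\cEnd(E)$ is ACM. So is $\cEnd(\cU)$, by Lemma \ref{l ACM}. Finally, $H^n(\cEnd(\cU))$ is dual to $\Hom(\cU,\cU(2-n))=0$. Thus $\cU$ is exceptional.

Let us show (4). As $\cU$ is simple and invariant, it descends to a sheaf twisted by a class $\beta\in\Br(k)$, and $\beta$ is the obstruction to descent. Since $\det\cU\simeq\cO(-H)$ is defined over $k$, we have $r\beta=0$. Since $H^0(\cU^\vee)$ is a twisted vector space of dimension $r+s$, we also have $(r+s)\beta=0$.
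\end{proof}

\begin{proof}[Proof of Theorem \ref{intro 3fold}(2)]
One implication is Theorem \ref{intro main}(3). Conversely, assume that $\cU$ is stable. As above, $\cEnd(E)$ is ACM. By (\ref{e Ext1}) and (\ref{e LES}), the module $M=\Gamma_*(\cU^\vee)$ satisfies $\Ext^1_R(M,M)=0$. Hence $\cExt^1(\cU^\vee,\cU^\vee)=0$. The singularities of $X_{\ol\kappa}$ are isolated and $\det\cU$ is invertible, so $\cU$ is locally free by Lemma \ref{l theta}.
\end{proof}

\section{The genus bound}

\subsection{Non-rigid bundles of rank two}

We use two results of Mukai, whose proofs are independent of the characteristic; see \cite{Muk84} and \cite[Section 6.1]{HL10}.
\begin{enumerate}
\item[(i)] A simple sheaf $F$ on a K3 surface has a smooth deformation space of dimension $2-\chi(F,F)$.
\item[(ii)] For a primitive isotropic Mukai vector and a generic polarisation, the moduli space of stable sheaves is irreducible if it is nonempty.
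\end{enumerate}

\begin{prop}\label{p nonrigid}
In Notation \ref{n K3}, assume $g=14$ or $g\geq17$. Then $S$ carries a simple vector bundle as in case (B) of Notation \ref{n AB}.
\end{prop}

\begin{proof}
\setcounter{step}{0}
We distinguish two cases, according to whether the following condition holds.
\begin{itemize}
\item[$(\star)$] There is a stable bundle $E_0$ on $S$ with $v(E_0)=(2,H,s_0)$ and $2s_0\in\{g,g+1\}$. Over $\ol\kappa$, it is stable or a sum of two non-isomorphic line bundles.
\end{itemize}
For even $g$, it holds by Proposition \ref{p exist K3}. If $2s_0=g+1$, then $\eps(E_0)=2$. In this case Lemma \ref{l End} shows that $\dim\End(E_0)=2$ and that $s_0$ is even, so $g\equiv3\pmod4$.

\begin{step}\label{n1}
The assertion holds if $(\star)$ holds.
\end{step}

\begin{proof}[Proof of Step \ref{n1}]
Set $q:=1$ if $g$ is even, and $q:=2$ if $g$ is odd. Let $E'$ be the kernel of a general surjection from $E_0$ to the structure sheaf of $q$ rational points. Then $E'$ is simple and semistable. Its Mukai vector is $(2,H,s)$ with $s=s_0-q$, so $\rho=q+1$.

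By (i), $E'$ defines a smooth $\kappa$-point of a Quot scheme. The component through this point is geometrically integral and has dense $\kappa$-points. The simple semistable sheaves on this component have $2\rho$ moduli.

Suppose that one of these sheaves, $E$, is defined over $\kappa$ and is not locally free. Then $E^{\vee\vee}$ is stable and
\[
\chi(E^{\vee\vee},E_0)\geq2(s+1)+2s_0-2(g-1)=2.
\]
So $E$ is a subsheaf of $E_0$ of colength $q$. These subsheaves form a family of dimension $3q$. If $q=1$, they have at most $3<2\rho$ moduli. If $q=2$, the one-dimensional group $\mathrm{Aut}(E_0)/\mathbb G_m$ acts freely on the simple ones, so these have at most $5<2\rho$ moduli. Therefore some $\kappa$-point gives the required vector bundle.
\end{proof}

\begin{step}\label{n2}
The assertion holds if $(\star)$ fails.
\end{step}

\begin{proof}[Proof of Step \ref{n2}]
Here $g=2s+1$. Consider a semistable, non-stable sheaf on $\ol S$ with Mukai vector $v:=(2,H,s)$. It is an extension of $I_{Z'}(H-D)$ by $I_Z(D)$, where $Z$ and $Z'$ are finite subschemes and $D\cdot H=g-1$. Its second Chern class is $s+2$. Hence $\xi:=2D-H$ satisfies
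\[
\xi\cdot H=0,\qquad\xi^2=-8+4(\length Z+\length Z').
\]
As $H$ is primitive, $\xi\neq0$. The Hodge index theorem gives $\xi^2\in\{-4,-8\}$.

Suppose $\xi^2=-4$. Then $G:=\cO(D)\oplus\cO(H-D)$ has Mukai vector $(2,H,s+1)$, so it has positive Euler pairing with each of its conjugates. They therefore share a summand, and hence are isomorphic, since their determinants agree. By Lemma \ref{l descent}, $G$ descends to $S$, and $(\star)$ holds, a contradiction.

Thus $\xi^2=-8$, the subschemes $Z$ and $Z'$ are empty, and $h^1(\cO(\xi))=2$. There are finitely many such classes $\xi$. So the semistable, non-stable sheaves with vector $v$ have at most one modulus. If such a class exists, a nonsplit extension of $\cO(H-D)$ by $\cO(D)$ is simple and moves in two moduli by (i). As semistable sheaves with vector $v$ exist, it follows in either case that stable ones exist on $\ol S$.

These stable sheaves are locally free, since otherwise their double duals would be simple with $\eps\geq2$. They remain stable for a generic polarisation close to $H$. By (i) and (ii), they are parametrised by a geometrically integral open subscheme of a Quot scheme over $\kappa$. A $\kappa$-point gives the required bundle, with $\rho=1$.
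\end{proof}

The two steps cover all cases.
\end{proof}

\subsection{Proof of the bound}

\begin{proof}[Proof of Theorem \ref{intro 3fold}(1)]
Suppose that $g=14$ or $g\geq17$. Take $S=\{t=0\}\subset X_\kappa$ as in Proposition \ref{p generic}, and take $E$ as in Proposition \ref{p nonrigid}. By Proposition \ref{p gg}, Theorem \ref{t vanishing} and Proposition \ref{p extension}, $E$ extends to an ACM sheaf $\cE$ on $X_\kappa$. Its determinant is $\cO(H)$. Set
\[
M:=\Gamma_*(\cE),\quad \ol M:=\Gamma_*(E),\quad N^i:=\Ext^i_R(M,M),\quad \ol N^i:=\Ext^i_{\ol R}(\ol M,\ol M).
\]
By (\ref{e LES}), $N^i/tN^i$ embeds in $\ol N^i$, which is finite-dimensional for $i=1,2$. Thus $N^1$ and $N^2$ are finitely generated $\kappa[t]$-modules. The sheaf associated with $N^i$ is $\cExt^i(\cE,\cE)$, so its length over $\ol\kappa$ is the $\kappa[t]$-rank of $N^i$.

We first bound the rank of $N^2$. By (\ref{e Ext2}), $\ol N^2$ vanishes in negative degrees. For $j\geq0$, it satisfies
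\[
\ol N^2_j\simeq\Ext^1(K,E(j))\simeq\Ext^2(E,E(j))\simeq\Hom(E(j),E)^\vee.
\]
Hence $\dim\ol N^2=1$. It follows that $N^2$ has rank at most $1$ and that $N^2_{-1}=0$.

We next show that $N^0\to\ol N^0$ is surjective. The elements of $\ol N^0$ of degree at most zero are scalars. For $j>0$, the group $\Ext^1(E,K(j))$ is dual to $\Ext^1(K,E(-j))=0$. So every map $E\to E(j)$ factors through $H^0(E)\otimes\cO_S(j)$. Such a map lifts to $M$, because $\Ext^1_R(M,R)=0$ implies that $\Hom_R(M,R)\to\Hom_{\ol R}(\ol M,\ol R)$ is surjective.

By (\ref{e LES}), $t$ is therefore a nonzerodivisor on $N^1$, and $N^1$ is a free $\kappa[t]$-module. Since $N^2_{-1}=0$, the map $N^1_0\to\ol N^1_0\simeq\Ext^1(E,E)$ is surjective. Its target has dimension $2\rho$. Hence $N^1$ has rank at least $2\rho\geq2$.

Thus $\cExt^1(\cE,\cE)$ has length at least $2$, while $\cExt^2(\cE,\cE)$ has length at most $1$. This contradicts Lemma \ref{l theta}.
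\end{proof}

\subsection{Examples}\label{ss examples}

\begin{ex}
Smooth prime Fano threefolds of genus $3\leq g\leq10$ and $g=12$ exist over $\mathbb C$. Over suitable non-closed fields, there are also smooth ones of genus $11$, $13$, $15$ and $16$; see \cite{Pro13}, \cite{KP24}. So every genus $g\geq3$ allowed by Theorem \ref{intro 3fold}(1) occurs.

For instance, let $k'/k$ be a cyclic cubic extension of a field of characteristic zero. The Weil restriction of $\P^2_{k'}$ is a form of $(\P^2)^3$. Intersect a general divisor of type $(1,1,0)$ defined over $k'$ with its two conjugates. The result is a smooth prime Fano threefold of genus $16$ over $k$. On a smooth curve section, $\cO(1,0,0)$ has $h^0\geq3$ and $h^1\geq8$, so the curve is not Brill--Noether general. Theorem \ref{intro main} gives exceptional Mukai bundles of types $(2,8)$, $(4,4)$ and $(8,2)$.
\end{ex}

\begin{ex}
Consider the cone in $\P^9$ over the Segre variety $\P^2_x\times\P^2_y$, with additional coordinate $z$. Give it the real structure which exchanges $x$ and $y$. Let $X$ be the real threefold in this cone defined by an equation $z\,l(x)=f(x,y)$ and its conjugate, where the linear form $l$ and the form $f$ of bidegree $(2,1)$ are very general.

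The only singularity of $X_{\mathbb C}$ is a node at the vertex. The section $\{z=0\}$ is a K3 surface of degree $14$. By the Noether--Lefschetz theorem, its Picard group is generated by the two hyperplane classes $H_1$ and $H_2$, which satisfy $H_i^2=2$ and $H_1\cdot H_2=5$. Since $\Cl(X_{\mathbb C})$ embeds in this group and conjugation exchanges $H_1$ and $H_2$, the threefold $X$ is prime of genus $8$ over $\mathbb R$. Its smooth curve sections are not Brill--Noether general, as $h^0(H_1)h^0(H_2)=9$.

On a K3 section, $\cO(H_1)\oplus\cO(H_2)$ is invariant and has Mukai vector $(2,H,4)$. By Propositions \ref{p exist K3} and \ref{p over kappa}, the invariant Mukai sheaf of type $(2,4)$ is a sum of two sheaves of rank one. By Theorem \ref{intro main}(3), it is not locally free.
\end{ex}

\begin{ex}
Let $D$ be a quaternion division algebra over $k$. The algebra $M_3(D)$ defines a form of $\mathrm{Gr}(2,6)$, whose Pl\"ucker embedding in $\P^{14}$ is defined over $k$. A smooth threefold linear section is prime of genus $8$. Its Mukai bundle of type $(2,4)$ is the restriction of the tautological bundle, and the obstruction to descent is $[D]\neq0$. So Theorem \ref{intro main}(1) cannot be stated with $X$ in place of $X^{\sep}$.
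\end{ex}

\end{document}
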